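\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mQ}{\mathsf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\convd}{\xrightarrow{\ d\ }}

\title{A short proof of the scaling limit of random cubic planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

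\begin{document}

\begin{abstract}
Stufler and, independently, Albenque, Fusy and Leh\'ericy showed that the uniform simple connected cubic planar graph on $n$ vertices, with distances multiplied by $\gamma n^{-1/4}$, converges to the Brownian map in the Gromov--Hausdorff--Prokhorov sense. We give a short proof. It includes a proof of the main ingredient, the first-passage percolation theorem for duals of simple triangulations.
\end{abstract}

\maketitle

\section{Introduction}

A graph is planar if it can be drawn on the sphere without crossings, and cubic if all its vertices have degree three. Labelled cubic planar graphs were counted in~\cite{BKLM,NRR}, and their local limit was found in~\cite{StuLocal}. We are concerned with their global shape.

For even $n\ge4$, let $\mC_n$ be uniform in the set $\mathscr C_n$ of simple connected cubic planar graphs with vertex set $\{1,\dots,n\}$. Write $d_{\mC_n}$ for its graph distance and $\mu_{\mC_n}$ for the uniform measure on its vertices. Let $(\bM,d_\bM,\mu_\bM)$ be the Brownian map~\cite{LG,Mie}. We give a new proof of the following theorem of Stufler~\cite{Stu} and of Albenque, Fusy and Leh\'ericy~\cite{AFL}.

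\begin{theorem}\label{te:main}
There is a constant $\gamma>0$ such that
\[
(\mC_n,\gamma n^{-1/4}d_{\mC_n},\mu_{\mC_n})\convd(\bM,d_\bM,\mu_\bM)
\]
in the Gromov--Hausdorff--Prokhorov sense, as $n\to\infty$ through even values.
\end{theorem}

The two earlier proofs share a plan, which we keep. The graph $\mC_n$ has a giant $3$-connected core, whose edges are replaced by small networks. The core is dual to a uniform simple triangulation, and these converge to the Brownian map~\cite{ABA}. The networks act as random edge lengths. One therefore has to show that first-passage percolation on the dual is asymptotically a multiple of the graph distance of the triangulation, and then to deal with the dependence between the networks.

The first of these steps is the hard one. It is carried out in~\cite{StuFPP} and~\cite{AFL} by adapting the work of Curien and Le Gall~\cite{CLG} on unrestricted triangulations. That method passes through the uniform infinite planar triangulation, two half-plane models, and estimates for distances along their boundaries. Simplicity causes further work, in the form of forbidden configurations in~\cite{StuFPP} and of quasi-simple triangulations in~\cite{AFL}. For the second step, \cite{Stu} uses an Airy-type local limit theorem and a contiguity relation from~\cite{StuLocal}, and~\cite{AFL} constructs a coupling.

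Three observations shorten the argument.
\begin{enumerate}
\item A single first-moment inequality (Lemma~\ref{le:count}) compares the finite triangulation with an unconditioned branching process. Only an upper bound is needed, so simplicity causes no difficulty and the uniform infinite triangulation is not used.
\item No lower bound on horizontal distances in a half-plane is needed. As the Brownian map has no cut point, a cycle separating two macroscopic regions has macroscopic diameter. A short path starting on the cycle therefore misses some geodesic issued from it, and cutting along that geodesic puts the path in a half-plane (Lemma~\ref{le:fast}).
\item The law of the networks attached to the core is at most a constant times that of a stopped i.i.d.\ sequence (Proposition~\ref{pro:core}). Together with Talagrand's inequality, this replaces the local limit theorem, the contiguity relation and the coupling.
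\end{enumerate}

Several ideas are borrowed. The decomposition into layers is Krikun's~\cite{Kri}, and versions for simple triangulations appear in~\cite{StuFPP,AFL}. The subadditive definition of the time constant, the use of coalescing geodesics, and the slicing into thin annuli come from~\cite{CLG}. Diameters are bounded through the height of a decomposition tree as in~\cite{CFGN,Stu}, and measures are compared by exchangeability as in~\cite{ABW}.

Apart from textbook facts, we use the following results without proof: the scaling limit of simple triangulations, the fact that $\bM$ is a sphere, the enumeration of triangulated polygons, the decomposition and enumeration of cubic networks, and Talagrand's inequality. Each is stated where it is needed. No result of~\cite{Stu,StuFPP,StuLocal,AFL,CLG} is assumed.

\subsection*{Notation}
The letter $C$ denotes constants that may change from line to line and may depend on fixed parameters. An event holds \emph{with high probability} if its probability tends to $1$, and \emph{with very high probability} if it fails with probability $O(\exp(-n^\delta))$ for some $\delta>0$. A variable $X$ has \emph{exponential moments} if $\EE e^{\lambda|X|}<\infty$ for some $\lambda>0$. Balls are closed, and $|G|$ is the number of vertices of $G$. We write $u\triangleleft f$ if the vertex $u$ lies on the face $f$.

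\section{Preliminaries}

\subsection{The Gromov--Hausdorff--Prokhorov distance}
Let $R$ be a correspondence between two compact metric spaces with probability measures. Its distortion $\mathrm{dis}(R)$ is the supremum of $|d(x,x')-d(y,y')|$ over $(x,y),(x',y')\in R$. If some coupling of the measures is supported on $R$, then the Gromov--Hausdorff--Prokhorov (GHP) distance of the spaces is at most $\mathrm{dis}(R)/2$, see~\cite[Prop.~6]{MieTess}. For two measures on the same space, the GHP distance is at most the Prokhorov distance.

\subsection{The Brownian map}
We need two almost sure properties. The space $\bM$ is homeomorphic to the $2$-sphere~\cite{LGP}. The measure $\mu_\bM$ has full support, since it is by construction the image of Lebesgue measure under a continuous surjection $[0,1]\to\bM$.

\section{Simple triangulations and $3$-connected cubic planar graphs}\label{sec:tri}

Let $\mQ_n$ be a uniform rooted simple triangulation of the sphere with $n+2$ vertices, and hence $3n$ edges and $2n$ faces. Let $d$ be its graph distance and $\mu_{\mQ_n}$ the uniform measure on its vertices. By Whitney's theorem, for $n\ge2$ the dual $\mQ_n^\dagger$ is distributed, up to isomorphism, as a uniform $3$-connected cubic planar graph on $2n$ labelled vertices.

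Fix a random variable $\iota\ge1$ with exponential moments, and give the edges independent weights distributed as $\iota$. The \emph{cost} of a dual path is the total weight of the edges it steps over. Let $d^\dagger(f,g)$ be the least cost of a dual path between the faces $f$ and $g$. Throughout this section $r=n^{1/4}$. Our goal is the following result of~\cite{StuFPP,AFL}.

\begin{theorem}\label{te:fpp}
There is a constant $c\ge1$, depending only on the law of $\iota$, such that
\[
\Err:=\max_{u\triangleleft f,\ v\triangleleft g}|d^\dagger(f,g)-c\,d(u,v)|
\]
satisfies $\Err/r\to0$ in probability.
\end{theorem}

\subsection{Simple triangulations}

Addario-Berry and Albenque~\cite[Thm.~1.1]{ABA} proved that, for some constant $a>0$,
\begin{equation}\label{eq:aba}
(\mQ_n,an^{-1/4}d,\mu_{\mQ_n})\convd(\bM,d_\bM,\mu_\bM)\qquad\text{in the GHP sense.}
\end{equation}

\begin{lemma}\label{le:brown}
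For every $\eta\in(0,1)$ there is $\delta\in(0,\eta)$ such that, for large $n$, the following hold with probability at least $1-\eta$.
\begin{enumerate}
\item[(i)] The diameter of $\mQ_n$ is at most $r/\delta$.
\item[(ii)] Every ball of radius $\eta r$ contains at least $\delta n$ vertices.
\item[(iii)] Any two vertices at distance at least $\eta r$ from a vertex $z$ are joined by a path avoiding the ball of radius $\delta r$ about $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Skorokhod's theorem we may assume that \eqref{eq:aba} holds almost surely, with all spaces embedded in one compact metric space. The properties weaken as $\delta$ decreases. So it suffices to show that almost surely none of them fails along a subsequence with $\delta=\delta_n\to0$. For (i) this is clear. A failure of (ii) would give a ball of positive radius and zero mass in $\bM$.

Suppose that (iii) fails for vertices $x_n,y_n,z_n$. We may assume that they converge to points $x,y,z\in\bM$, where $z\notin\{x,y\}$. Since $\bM$ is a sphere, some path from $x$ to $y$ stays at a distance $10\beta>0$ from $z$. Choose finitely many points along it with gaps at most $\beta$. Replace them by vertices of $\mQ_n$ within distance $\beta$, using $x_n$ and $y_n$ at the ends, and join these by geodesics. For large $n$ the resulting path stays at rescaled distance at least $\beta$ from $z_n$, a contradiction.
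\end{proof}

Put $\tau=27/256$. For $m\ge1$, let $\varphi_{j,m}$ count the simple triangulations of an $(m+2)$-gon that have $j$ inner vertices and are rooted on the boundary. Chords are allowed. By~\cite{Brown}, see also~\cite[Thm.~2.1, Prop.~2.4]{AS},
\begin{equation}\label{eq:brown}
\varphi_{j,m}=\frac{2(2m+1)!\,(4j+2m-1)!}{(m-1)!\,(m+1)!\,j!\,(3j+2m+1)!},\qquad
\sum_{j\ge0}\varphi_{j,m}\tau^j=\frac{2(2m)!}{m!\,(m+2)!}\Big(\frac{16}9\Big)^m.
\end{equation}
Removing a face next to the root edge shows that $\mQ_n$ has $q_n=\varphi_{n-1,1}$ possible values. Stirling's formula gives $q_n\asymp n^{-5/2}\tau^{-n}$. From~\eqref{eq:brown} we read off
\begin{equation}\label{eq:ratio}
\frac{\varphi_{j,m+1}}{\varphi_{j,m}}\le\frac{16}9\cdot\frac{(2m+3)(2m+2)}{m(m+2)}\le12.
\end{equation}
Multiplying the first inequality over $m$ yields
\begin{equation}\label{eq:phi}
\varphi_{j,m}\,\tau^j\le C\sqrt m\,(64/9)^m(j+1)^{-5/2}.
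\end{equation}

\begin{lemma}\label{le:deg}
A given boundary vertex $z$ of a uniform triangulation counted by $\varphi_{j,m}$ satisfies $\EE(24/23)^{\deg z}\le2$. For each $\epsilon>0$, the maximal degree of $\mQ_n$ is at most $n^\epsilon$ with very high probability.
\end{lemma}

\begin{proof}
List the neighbours of $z$ in order as $w_1,\dots,w_\ell$, and choose $1=i_0\le i_1\le\dots\le i_k\le i_{k+1}=\ell$. Replace $z$ by a boundary path $z_0\cdots z_k$, joining $z_t$ to $w_{i_t},\dots,w_{i_{t+1}}$. The result is counted by $\varphi_{j,m+k}$, and it determines the original triangulation and the indices. So~\eqref{eq:ratio} gives $\EE\binom{\deg z+k-1}{k}\le12^k$. Multiply by $24^{-k}$ and sum over $k\ge0$ to get the first claim. The second follows from the case $m=1$ by re-rooting and a union bound over the $6n$ oriented edges.
\end{proof}

\subsection{Cylinders and level cycles}

A \emph{cell} consists of a triangle with \emph{top edge} $yy'$, where $y$ is on the left, and third vertex $z$, together with a \emph{slot}. In a \emph{trivial} cell the slot is empty, and we put $m=j=0$ and $z_0=z$. Otherwise the slot is a simple triangulation of a polygon $yz_0\cdots z_m$ with $m\ge1$ and $j$ inner vertices, glued to the triangle along $yz_m=yz$. The cell has \emph{left side} $yz_0$, \emph{right side} $y'z$, and $m$ \emph{bottom edges} $z_0z_1,\dots,z_{m-1}z_m$. We name a cell after its top edge $e$, and write $\nabla_e$ for its triangle and $y_e$ for the right endpoint of $e$.

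Give each cell the mass $\frac34(\frac9{64})^m\tau^j$. By~\eqref{eq:brown}, the cells with $m$ bottom edges have total mass $\theta(m)=\frac32\,4^{-m}\frac{(2m)!}{m!(m+2)!}$. Integrating the generating series of the Catalan numbers gives
\begin{equation}\label{eq:psi}
\psi(x):=\sum_{m\ge0}\theta(m)x^m=1-\big(1+(1-x)^{-1/2}\big)^{-2}.
\end{equation}
Since $\psi(1-)=1$, we have defined a random cell. It also carries independent copies of $\iota$ on all its edges other than the top edge and the left side.

Arrange $p$ independent cells in a cyclic row, gluing the right side of each to the left side of the next. This is layer $0$. Attach a new independent cell below each bottom edge and glue their sides in the same way. This is layer $1$, and so on. The cells form a forest of $p$ plane trees, and the glued object is its \emph{cylinder}, which need not be a simple graph. The top edge of the first tree is marked. We write $\PP_p$ for the law of this weighted forest. For $p=\infty$ we start from a two-sided infinite row and call the result the \emph{half-plane}.

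The number $Z_i$ of cells in layer $i$ is a Galton--Watson process with offspring law $\theta$. By~\eqref{eq:psi} we have $(1-\psi(x))^{-1/2}=1+(1-x)^{-1/2}$, and iterating gives
\begin{equation}\label{eq:surv}
\PP_1(Z_i>0)=(i+1)^{-2}.
\end{equation}
We will often use the \emph{Markov property}: given the first $i$ layers, the part below them, seen from any bottom edge chosen as a function of these layers, has law $\PP_{Z_i}$.

Now fix a vertex $o$ of a simple triangulation. The \emph{height} of a vertex is its distance from $o$. The height $h(f)$ of a face is the least height of its vertices. For $1\le s\le h(f)$, let $O_s(f)$ be the set of faces that can be reached from $f$ by a dual path through faces of height at least $s$. Let $\Gamma_s(f)$ be its boundary. We call $\Gamma_s(f)$ a \emph{level cycle} about $o$, of level $s$, with \emph{outside} $O_s(f)$.

\begin{lemma}\label{le:level}
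$\Gamma_s(f)$ is a cycle. Its vertices are the vertices of height $s$ on the faces of $O_s(f)$. Its inside, with any edge of $\Gamma_s(f)$ marked, is the cylinder of a forest with $Z_{s-1}>0=Z_s$. The top cycle of layer $i$ is $\Gamma_{s-i}(f)$.
\end{lemma}

\begin{proof}
We drop $f$ from the notation. The faces of height less than $s$ form a connected set in the dual, and $O_s$ is a component of the complement of this set. Hence $O_s$ and its complement are both connected in the dual. So the edges between them form a minimal cut of the dual, that is, a cycle of the triangulation.

The inner face $\nabla_e$ at an edge $e$ of $\Gamma_s$ has height less than $s$. Hence both ends of $e$ have height $s$, and the third vertex has height $s-1$. Conversely, a vertex of height $s$ on a face of $O_s$ also lies on a face of height $s-1$, so it lies on $\Gamma_s$.

If $s=1$, all triangles $\nabla_e$ have third vertex $o$, and they form a row of trivial cells. Let $s\ge2$. Then $O_{s-1}\setminus O_s$ is an annulus bounded by the disjoint cycles $\Gamma_s$ and $\Gamma_{s-1}$. Each $\nabla_e$ belongs to it and has its third vertex on $\Gamma_{s-1}$. The part of the annulus between two consecutive triangles is bounded by two edges $yz'$, $yz$ and an arc of $\Gamma_{s-1}$ from $z'$ to $z$. If $z'=z$, the two edges coincide by simplicity and this part is empty. Otherwise it is bounded by a cycle, and it is a slot. So the annulus is a cyclic row of cells, and we conclude by induction.
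\end{proof}

\begin{lemma}\label{le:count}
Let $\cA$ be a measurable set of weighted forests, $p\ge3$ and $J\ge0$. Consider the triples $(o,\Gamma,e)$ in $\mQ_n$, where $\Gamma$ is a level cycle about $o$ of length $p$ with at least $J$ vertices strictly outside, $e$ is an edge of $\Gamma$, and the associated forest lies in $\cA$. Their expected number is at most
\[
Cn^{7/2}\sqrt p\,(J+1)^{-5/2}\,\PP_p(\cA).
\]
\end{lemma}

\begin{proof}
Fix an unweighted forest $F$ with $p$ trees and $N$ cells, whose slots have $N'$ inner vertices in total. It has $N-p$ bottom edges. Its cylinder has $I=1+(N-p)+N'$ vertices off the top cycle. As $\frac34\cdot\frac9{64}=\tau$,
\[
\PP_p(F)=(3/4)^N(9/64)^{N-p}\tau^{N'}=(3/4)^p\tau^{I-1}.
\]
A rooted triangulation with a triple $(o,\Gamma,e)$ giving $F$ is determined by the outside of $\Gamma$ and the position of the root. The outside is a simple triangulation of a $p$-gon with $j=n+2-I-p$ inner vertices. So the expected number of triples giving $F$ is at most
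\[
\frac{6n\,\varphi_{j,p-2}}{q_n}\le Cn^{7/2}\,\tau^{I-1}\tau^{p-1}\tau^j\varphi_{j,p-2}\le Cn^{7/2}\sqrt p\,(j+1)^{-5/2}\,\PP_p(F).
\]
Here we used~\eqref{eq:phi} and $\frac43\cdot\tau\cdot\frac{64}9=1$. Given $F$, the weights have the same law in both models. Now sum over $F$.
\end{proof}

A first consequence is a crude diameter bound, which suffices for Section~\ref{sec:cubic}.

\begin{lemma}\label{le:diam}
For each $\epsilon>0$, the graph diameter of $\mQ_n^\dagger$ is at most $n^{1/3+\epsilon}$ with very high probability.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:deg} it suffices to prove this for $\mQ_n$, with $\epsilon<1/2$. Put $s=\lceil n^{1/3+\epsilon/2}\rceil$, $m=2(n+2)/s$ and $t=\lceil\sqrt{2m}\rceil$. If the diameter exceeds $s$, there is a level cycle of level $s$. Its forest satisfies $Z_0+\dots+Z_{s-1}\le n+2$, so $(Z_i)$ visits $[1,m]$ at least $s/2$ times. By~\eqref{eq:surv}, after any such visit the process survives $t$ more steps with probability at most $1/2$. So under every $\PP_p$ this many visits have probability at most $2^{1-s/(2t)}$. As $s/t\ge n^{3\epsilon/4}/C$, the claim follows from Lemma~\ref{le:count} with $J=0$, summed over $p\le n+2$.
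\end{proof}

\subsection{Crossing times}

A \emph{$k$-crossing} from a top edge $e$ is a dual path that starts in $\nabla_e$, stays in layers $0,\dots,k-1$, and ends by stepping over a bottom edge of layer $k-1$. On $\{Z_k>0\}$, let $X_k$ be the least cost of a $k$-crossing from the marked edge. Put $X_0=0$. Then $X_k\ge k$ and $X_k$ increases with $k$. Moreover
\begin{equation}\label{eq:sub}
X_{k+l}\le X_k+X_l',
\end{equation}
where $X'_l$ is the crossing time from the last edge of an optimal $k$-crossing. The Markov property applies to $X'_l$.

We single out one crossing. Starting with the cell $e_0=e$, move left to the first non-trivial cell, and let $e_1$ be its rightmost bottom edge. The right endpoint of $e_1$ is the third vertex of $\nabla_e$, and turning around this vertex gives a $1$-crossing from $e$ that ends at $e_1$. Iterating gives the \emph{descent} $e_0,e_1,e_2,\dots$ of $e$. By induction, $e_i$ is the rightmost cell in layer $i$ of the first tree, moving left from $e$, that reaches layer $i$.

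The right sides of the cells $e_0,e_1,\dots$ form a path starting at $y_e$, the \emph{seam} of $e$. Cutting the cylinder along the seam of a given top edge leaves a strip of $p$ trees. This strip has the law of the part of the half-plane formed by $p$ consecutive trees.

Let $Y_k$ be the cost of the first $k$ steps of the descent from a given top edge. In the half-plane, $Y_1$ is a sum of $G+G'$ independent weights, where $G$ is the geometric number of trivial cells passed and $G'$ is the degree of a boundary vertex of a slot. By Lemma~\ref{le:deg}, $Y_1$ has exponential moments. In a cylinder, the event $\{Z_1>0\}$ corresponds to $\{G<p\}$, and on it $Y_1$ is given by the same sum. By the Markov property, there is therefore $\lambda_0>0$ with
\begin{equation}\label{eq:desc}
\EE_p[e^{\lambda_0X_k};Z_k>0]\le\EE_p[e^{\lambda_0Y_k};Z_k>0]\le2^k\qquad(1\le p\le\infty,\ k\ge0).
\end{equation}
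We define the time constant by $c=\inf_{k\ge1}\EE_\infty[X_k]/k\in[1,\infty)$.

\begin{lemma}\label{le:time}
Under $\PP_\infty$ we have $X_k/k\to c$ in probability. For every $\eta>0$ there are $\lambda,C>0$ such that, for all $p$ and $k$,
\[
\EE_p[e^{\lambda X_k};Z_k>0]\le Ce^{\lambda(c+\eta)k}.
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$, and choose $K$ with $\EE_\infty X_K<(c+\eta/2)K$. By~\eqref{eq:sub}, in the half-plane $X_k$ is at most a sum of $\lceil k/K\rceil$ independent copies of $X_K$. As $\eta$ is arbitrary, the law of large numbers gives $\EE_\infty(X_k/k-c)^+\to0$. Since $\EE_\infty X_k/k\ge c$, it follows that $X_k/k\to c$ in $L^1$.

Build a cylinder from the $p$ trees of the half-plane nearest to the marked edge. With probability tending to $1$ as $p\to\infty$, an optimal $K$-crossing of the half-plane stays in these trees, and is then a crossing of the cylinder. By the uniform integrability in~\eqref{eq:desc}, there is $p_0$ such that $\EE_p[X_K;Z_K>0]\le(c+\eta/2)K$ for $p\ge p_0$. Again by~\eqref{eq:desc}, for $\lambda\le\lambda_0/2$ and all $p$,
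\[
\EE_p[e^{\lambda X_K};Z_K>0]\le\PP_p(Z_K>0)+\lambda\,\EE_p[X_K;Z_K>0]+C\lambda^2.
\]
For $p<p_0$ the first term is at most $1-(3/4)^{p_0}$. So for small $\lambda$ the right side is at most $e^{\lambda(c+\eta)K}$ for all $p$. Iterate this using~\eqref{eq:sub}, and apply~\eqref{eq:desc} to the fewer than $K$ remaining layers.
\end{proof}

For $\eta\in(0,1)$, let $\cA_k$ be the event that the top cycle has diameter at least $(2c+5)k$ in the graph distance of the cylinder, and that some top edge has a $k$-crossing of cost at most $(c-\eta)k$.

\begin{lemma}\label{le:fast}
For all $\eta\in(0,1)$ and $B>0$, we have $\max_{p\le Bk^2}\PP_p(\cA_k)\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
By~\eqref{eq:desc} there is $C_0\ge1$ with $\PP_p(Y_i>C_0i,\ Z_i>0)\le e^{-i}$ for all $p$ and $i$. Put $i=\lfloor\eta k/(4C_0)\rfloor$, and call a tree \emph{tall} if it reaches layer $i$. Fix $L\ge1$. Select in advance at most $L$ top edges, the \emph{grid}, so that each arc $(g,g']$ between consecutive grid edges has at most $\lceil p/L\rceil$ edges.

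We discard the event that some arc contains two tall trees. We also discard the event that $Z_i>0$ and the first $i$ steps of some descent cost more than $\eta k/4$. By~\eqref{eq:surv}, the discarded probability is at most
\begin{equation}\label{eq:discard}
L(Bk^2/L+1)^2(i+1)^{-4}+Bk^2e^{-i}\le C/L+o(1),
\end{equation}
with $C$ independent of $L$.

Suppose that $\cA_k$ holds and no discarded event occurs. If $e\in(g,g']$, then one of $(g,e]$ and $(e,g']$ contains no tall tree. So every top edge $e$ has a grid edge $g$ with $e_i=g_i$. Following the two seams shows that $y_e$ and $y_g$ are at distance at most $2i\le k$.

Apply this to an edge $e$ with a crossing of cost at most $(c-\eta)k$. Go down the descent of $g$, come back up the descent of $e$, and then follow that crossing. This gives a $k$-crossing $\pi$ from $g$ of cost at most $(c-\eta/2)k$. Since all weights are at least $1$, every edge that $\pi$ steps over lies within distance $ck$ of $y_g$.

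By the diameter assumption, some top vertex $y$ is at distance at least $(c+5/2)k$ from $y_g$. Choose a grid edge $g''$ with $y_{g''}$ within distance $k$ of $y$. The first $k$ edges of the seam of $g''$ lie within distance $2k$ of $y$. Hence $\pi$ does not step over this seam.

For a fixed pair $(g,g'')$, cut along the seam of $g''$ and place the strip in the half-plane, with $g$ as the marked edge. This shows that such a path $\pi$ exists with probability at most $\PP_\infty(X_k\le(c-\eta/2)k)$, which tends to $0$ by Lemma~\ref{le:time}. There are at most $L^2$ pairs. With~\eqref{eq:discard} we get $\PP_p(\cA_k)\le C/L+o(1)$, uniformly in $p\le Bk^2$. Let $L\to\infty$.
\end{proof}

\subsection{First-passage percolation on the dual}

\begin{proof}[Proof of Theorem~\ref{te:fpp}]
Fix $\eta\in(0,1)$. We begin with the upper bound. By Lemma~\ref{le:time} and Markov's inequality,
\[
\PP_p\big(Z_{s-1}>0,\ X_{s-1}>(c+\eta)s+\eta r\big)\le Ce^{-\lambda\eta r}.
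\]
Apply Lemma~\ref{le:count} with $J=0$ and sum over $p,s\le n+2$. With high probability, from every edge of every level cycle, of any level $s$ and about any vertex $o$, a face at $o$ can be reached at cost at most $(c+\eta)s+\eta r$. By Lemma~\ref{le:deg}, with high probability any two faces sharing a vertex are at $d^\dagger$-distance at most $\eta r/2$.

Given $u\triangleleft f$ and $v\triangleleft g$, take $o=v$ and $s=h(f)\le d(u,v)$. Either $s=0$, or $f$ has a vertex on $\Gamma_s(f)$ by Lemma~\ref{le:level}. In both cases
\begin{equation}\label{eq:upper}
d^\dagger(f,g)\le(c+\eta)d(u,v)+2\eta r.
\end{equation}

For the lower bound, take $\delta$ from Lemma~\ref{le:brown} and put $k=\lfloor\delta r/(2c+5)\rfloor$ and $\ell=\lfloor r/\delta\rfloor$. Call a level cycle \emph{bad} if its level is at most $\ell$, at least $\delta n$ vertices lie strictly outside it, and its forest is in $\cA_k$. A cycle of length $p$ has $p$ edges that can be marked. So by Lemma~\ref{le:count}, the expected number of pairs $(o,\Gamma)$ with $\Gamma$ a bad cycle about $o$ is at most
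\[
Cn\sum_{p\ge3}p^{-1/2}\,\PP_p(\cA_k,\ Z_\ell=0).
\]
By Lemma~\ref{le:fast}, the terms with $p\le Bk^2$ contribute $o(r)$ to the sum. By~\eqref{eq:surv} we have $\PP_p(Z_\ell=0)\le\exp(-p/(\ell+1)^2)$. So the other terms contribute at most $\epsilon_Br$, where $\epsilon_B\to0$ as $B\to\infty$. The expected number of bad pairs is therefore $o(nk)$. Call a vertex $o$ \emph{good} if there are fewer than $k$ bad cycles about it. With high probability, fewer than $\delta n$ vertices are not good. Assume from now on that this holds, together with~\eqref{eq:upper} and (i)--(iii) of Lemma~\ref{le:brown}.

Let $o$ be good, $o\triangleleft g'$ and $u\triangleleft f$. Consider the levels $s$ with
\begin{equation}\label{eq:range}
\eta r+k\le s\le h(f)-\eta r-1.
\end{equation}
By (i) we have $s\le\ell$. The ball of radius $\eta r$ about $u$ lies strictly outside $\Gamma_s(f)$, and it has at least $\delta n$ vertices by (ii). The cycle $\Gamma_s(f)$ separates $u$ from $o$ and is at distance at least $\eta r$ from both. By (iii) its diameter exceeds $\delta r\ge(2c+5)k$ in $\mQ_n$, and hence also in its cylinder. So unless $\Gamma_s(f)$ is bad, every $k$-crossing from it costs more than $(c-\eta)k$.

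Since $o$ is good, some residue class modulo $k$ contains no level $s$ for which $\Gamma_s(f)$ is bad. Take a dual path from $f$ to $g'$, and a level $s$ in this class that satisfies~\eqref{eq:range}. Consider the first step of the path over $\Gamma_{s-k}(f)$, and its last step over $\Gamma_s(f)$ before that. The part of the path after the latter, up to and including the former, is a $k$-crossing. For different $s$ these crossings use disjoint sets of edges. Counting the levels, we get for large $n$
\[
d^\dagger(f,g')\ge(c-\eta)\big(h(f)-2\eta r-2k-2\big)\ge(c-\eta)\big(d(u,o)-3\eta r\big).
\]
By (ii), every vertex $v$ is within distance $\eta r$ of a good vertex $o$. Using~\eqref{eq:upper} to bound $d^\dagger(g',g)$, we obtain for all $u\triangleleft f$ and $v\triangleleft g$
\begin{equation}\label{eq:lower}
d^\dagger(f,g)\ge(c-\eta)d(u,v)-(5c+2)\eta r.
\end{equation}
Thus \eqref{eq:upper} and~\eqref{eq:lower} hold with probability at least $1-\eta-o(1)$. The diameter of $\mQ_n$ divided by $r$ is tight, and $\eta$ is arbitrary. This proves the theorem.
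\end{proof}

We will need the error probability over the weights to be very small. This follows from Talagrand's inequality~\cite[Thm.~4.1.1]{Tal}, in the following form. Let $A,A'$ be events in a finite product of probability spaces. Suppose that for each $w\in A$ there is a set of at most $t$ coordinates, in at least $m$ of which every $w'\in A'$ differs from $w$. Then $\PP(A)\PP(A')\le\exp(-m^2/(4t))$.

\begin{corollary}\label{co:quenched}
For every $\eta>0$ there are sets $\mathscr G_n$ with $\PP(\mQ_n\in\mathscr G_n)\to1$ such that, conditionally on $\mQ_n=Q$ and uniformly in $Q\in\mathscr G_n$, we have $\Err\le2\eta r$ with very high probability.
\end{corollary}

\begin{proof}
Let $\mathscr G_n$ consist of the triangulations $Q$ of diameter at most $n^{3/10}$ with $\PP(\Err\le\eta r\mid\mQ_n=Q)\ge3/4$. By~\eqref{eq:aba} and Theorem~\ref{te:fpp}, $\PP(\mQ_n\in\mathscr G_n)\to1$.

Fix $Q\in\mathscr G_n$, $u\triangleleft f$ and $v\triangleleft g$. Let $T$ be the value of $d^\dagger(f,g)$ when all weights are truncated at $b=n^{1/20}$. With very high probability the truncation changes no weight. So $|T-c\,d(u,v)|\le\eta r$ with probability at least $1/2$. If $T\le t$, an optimal path has at most $t$ edges. To reach $T\ge t+\eta r$, one must change at least $\eta r/b$ of their weights. Hence, for $t>0$,
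\[
\PP(T\le t)\,\PP(T\ge t+\eta r)\le\exp\big(-\eta^2r^2/(4b^2t)\big).
\]
Use this with $t=c\,d(u,v)+\eta r$, and with $t=c\,d(u,v)-2\eta r$ if that is positive. As $t\le Cn^{3/10}$, we find that $|T-c\,d(u,v)|>2\eta r$ has probability at most $4\exp(-n^{1/10}/C)$. A union bound over $u,v,f,g$ finishes the proof.
\end{proof}

\section{The scaling limit of cubic planar graphs}\label{sec:cubic}

\subsection{Network decomposition}

A \emph{network} is a labelled connected cubic planar multigraph with an oriented root edge $st$ whose deletion leaves a simple graph. The vertices $s,t$ are its \emph{poles}. It is \emph{non-isthmus} if it stays connected when the root edge is deleted. Distances in a network are always measured after this deletion. For a non-isthmus network $N$, let $\ell(N)$ be the distance between its poles. To \emph{insert} $N$ into an edge $uv$ of another graph, delete $uv$ and $st$, and add the edges $us$ and $tv$.

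By~\cite{BKLM}, see also~\cite{NRR}, each network is of exactly one of five types, and is built from smaller networks, its \emph{children}, as follows.
\begin{itemize}
\item[$\cL$:] Subdivide the root edge of one child, not of type $\cL$. Join the new vertex to a further vertex, which carries the root as a loop.
\item[$\cI$:] Subdivide the root edges of two children, not of type $\cL$. Join the two new vertices by the root edge.
\item[$\cS$:] Delete the root edges of $j\ge2$ children of types $\cL,\cP,\cH$, and join them pole to pole in a chain by $j-1$ edges. The root edge closes the chain.
\item[$\cP$:] Join two vertices by the root edge and two further edges. Insert non-isthmus children into one or both of the latter.
\item[$\cH$:] Take a rooted $3$-connected cubic planar graph, the \emph{frame}. Insert non-isthmus children into some of its non-root edges, possibly none.
\end{itemize}
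The non-isthmus networks are those not of type $\cI$. Their exponential generating series is $\cD=\cL+\cS+\cP+\cH$, where
\begin{equation}\label{eq:system}
\begin{gathered}
\cL=\frac{x^2}2(\cI+\cS+\cP+\cH),\qquad \cI=\frac{x^2}4(\cI+\cS+\cP+\cH)^2,\qquad \cS=\sum_{j\ge2}(\cL+\cP+\cH)^j,\\
\cP=x^2\Big(\cD+\frac{\cD^2}2\Big),\qquad \cH=\frac12\sum_{k\ge2}q_kx^{2k}(1+\cD)^{3k-1}.
\end{gathered}
\end{equation}
By~\cite[Thm.~1 and its proof]{NRR}, there is $\rho>0$ such that, for even $n\to\infty$,
\begin{equation}\label{eq:enum}
|\mathscr C_n|\asymp n^{-7/2}\rho^{-n}n!,\qquad[x^n]\cD(x)\asymp n^{-5/2}\rho^{-n},\qquad\rho^2(1+\cD(\rho))^3=\tau.
\end{equation}
Since $\cI=\cL^2/x^2$, all five series and their derivatives are finite at $\rho$.

\subsection{Decomposition trees}

A \emph{Boltzmann network} of a given class takes the value $N$ with probability proportional to $\rho^{|N|}/|N|!$. A \emph{link} $\mD$ is empty with probability $1/(1+\cD(\rho))$, and is otherwise a non-isthmus Boltzmann network. Inserting an empty link changes nothing. The \emph{weight} of $\mD$ is $\iota=1$ if $\mD$ is empty, and $\iota=2+\ell(\mD)$ otherwise. This is the length of a shortest passage through an edge into which $\mD$ was inserted.

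Evaluating~\eqref{eq:system} at $x=\rho$ describes a Boltzmann network by a Galton--Watson tree with five types. Each node picks a term of its equation with probability proportional to its value, and its children are independent Boltzmann networks. An $\cS$-node has a geometrically distributed number $j\ge2$ of children. The frame of an $\cH$-node is $\mQ_k^\dagger$, where $k\ge2$ has probability proportional to $q_k\tau^k\asymp k^{-5/2}$.

A node \emph{owns} the vertices it creates: two for the types $\cL,\cI,\cP$, none for $\cS$, and those of the frame for $\cH$. Since $\cS$-nodes have at least two children, the tree of $N$ has at most $|N|$ nodes. So the expected number of nodes is finite, whatever the type of the root. Hence the powers of the mean offspring matrix are summable, and the height of the tree has exponential tails.

\begin{lemma}\label{le:links}
\leavevmode
\begin{enumerate}
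\item[(a)] For a Boltzmann network $N$ of any non-isthmus type, $\ell(N)$ has exponential moments. In particular, so does $\iota$.
\item[(b)] With high probability, $2n$ independent links all have at most $n^{0.7}$ vertices and diameter at most $n^{0.24}$.
\item[(c)] There is $\epsilon>0$ such that, with probability $1-O(n^{-5})$, a link either does not have exactly $n$ vertices or has a frame with more than $\epsilon n$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (c) use the same device. Suppose that each node of a Galton--Watson tree with finitely many types has a charge $U\ge0$, sampled together with its offspring. Suppose that the total charge $W$ has finite mean $w_t$ when the root has type $t$. For a node of type $t$, let $\zeta$ be the sum of the values $w$ over the types of its children, minus $w_t$. Reveal the nodes one at a time. Given the past, $U+\zeta$ has mean zero. The sum of $\zeta$ over all nodes is $-w_{\rm root}$.

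(a) We prune the tree and assign charges as follows.
\begin{itemize}
\item An $\cL$-node keeps no child and has $U=1$.
\item An $\cS$-node keeps all its $j$ children and has $U=j$.
\item A $\cP$-node keeps one child and has $U=2$.
\item At an $\cH$-node, consider the face of $\mQ_k^\dagger$ to the left of the root edge. Keep the children on this face, and let $U$ be twice its degree.
\end{itemize}
In each case $\ell$ is at most $U$ plus the sum of $\ell$ over the kept children. So $\ell(N)\le W$.

The charge $U$ bounds the number of kept children, and it has exponential moments by Lemma~\ref{le:deg}. The pruned tree has finite expected size, so $W$ has finite mean. Now $U+2\zeta$ has exponential moments and mean $-\EE U<0$. So for small $\lambda>0$ we have $\EE e^{\lambda(U+2\zeta)}\le1$ for every type. The product of these factors over the revealed nodes is a supermartingale, which gives $\EE e^{\lambda(W-2w_{\rm root})}\le1$.

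(b) By~\eqref{eq:enum} we have $\PP(|\mD|>n^{0.7})=O(n^{-1.05})$, which proves the size bound. The $2n$ trees have $O(n)$ nodes in expectation. By union bounds, with high probability all trees have height at most $\log^2n$, and the networks at all non-isthmus nodes satisfy $\ell\le\log^2n$. Moreover, all frames have diameter at most $n^{0.238}$. This is trivial for frames with at most $n^{0.238}$ vertices. For the others it follows from Lemma~\ref{le:diam} with the exponent $0.34$, since $0.7\cdot0.34=0.238$.

On this event, the vertices owned by a node and the poles of its children are all within distance $\beta=(\log^2n+2)(n^{0.238}+1)$ of its set of poles. For an $\cH$-node, follow a shortest path of the frame from the set of poles; such a path avoids the root edge. For an $\cS$-node, follow a shortest path between the poles. For the other types the distance is at most $2$. So every link has diameter at most $2(\log^2n+1)\beta+\log^2n$, which is less than $n^{0.24}$ for large $n$.

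(c) Use the whole tree, and let $U$ be the number of owned vertices, so that $W=|N|$. The variable $\xi=U+\zeta$ is centred and bounded below, and $\EE|\xi|^{4/3}<\infty$. It has exponential moments at $\cS$-nodes, and $\xi\le C_1U$ at all other nodes, for a constant $C_1$. We truncate and tilt in the manner of Fuk and Nagaev~\cite{FN}. Put $\epsilon=1/(20C_1)$ and $\lambda=5n^{-1}\log n$. The inequality $e^x\le1+x+|x|^{4/3}e^{\max(x,0)}$ gives, for every type and large $n$,
\[
\EE[e^{\lambda\xi};U\le\epsilon n]\le1+C\lambda^{4/3}n^{1/4}\le1+1/n.
\]
So the product of $e^{\lambda\xi}\mathbf 1_{\{U\le\epsilon n\}}$ over the first $n$ revealed nodes, or over all nodes if there are fewer, has mean at most $e$. If $|N|=n$ and no frame has more than $\epsilon n$ vertices, this product equals $e^{\lambda(n-w_{\rm root})}\ge n^5/C$. Markov's inequality concludes the proof.
\end{proof}

\subsection{The $3$-connected core}

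A \emph{core} of $G\in\mathscr C_n$ is a $3$-connected cubic planar graph $M$ such that $G$ arises by inserting non-isthmus networks into some edges of $M$. The vertex set of $M$ determines $M$ and these networks. Any two vertices of a core are joined in $G$ by three edge-disjoint paths, whereas an inserted network is attached by only two edges. So any other core lies within a single network inserted into $M$.

If $G$ is rooted at an edge, then every frame of the resulting network is a core of $G$. Indeed, by induction over the five constructions, the two edges that attach a non-isthmus descendant to the rest of $G$ lie on a common cycle. So the rest of $G$ is connected. For a descendant of type $\cH$, it forms a non-isthmus network inserted into the root edge of the frame.

Let $\mD_1,\mD_2,\dots$ be independent links, independent of the triangulations $\mQ_k$. Let $\mG_k$ be obtained by inserting $\mD_1,\dots,\mD_{3k}$ into the edges of $\mQ_k^\dagger$. It has $V_k=2k+\sum_{i\le3k}|\mD_i|$ vertices. The sequence $(V_k)$ is strictly increasing, so \emph{for fixed $n$ the events $\{V_k=n\}$ are disjoint}. Fix $\epsilon$ as in Lemma~\ref{le:links}(c).

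\begin{proposition}\label{pro:core}
There are uniformly bounded numbers $w_{n,k}\ge0$, vanishing unless $\epsilon n/2<k\le n/2$, such that for large even $n$
\begin{equation}\label{eq:law}
\PP^{(n)}(K=k,\ \cdot\,)=w_{n,k}\,\PP(V_k=n,\ \cdot\,)
\end{equation}
defines a probability law for $(K,\mQ_K,\mD_1,\dots,\mD_{3K})$. Under this law, the total variation distance between the isomorphism classes of $\mG_K$ and $\mC_n$ tends to zero.
\end{proposition}

\begin{proof}
Call a core \emph{large} if it has more than $\epsilon n$ vertices. Root a graph without a large core at an edge that is not a bridge. This gives a non-isthmus network with no frame of more than $\epsilon n$ vertices. By Lemma~\ref{le:links}(c) there are $O(n^{-5}\rho^{-n}n!)$ such graphs. So by~\eqref{eq:enum}, $\mC_n$ has a large core with high probability.

Give mass $1/|\mathscr C_n|$ to every pair $(G,M)$ with $G\in\mathscr C_n$ and $M$ a large core of $G$. There are $(2k)!\,q_k/(12k)$ labelled $3$-connected cubic planar graphs on $2k$ vertices, and $\rho^{2k}(1+\cD(\rho))^{3k}=\tau^k$. Hence, for $2k>\epsilon n$, the pairs with $|M|=2k$ that have a given isomorphism-invariant property $A$ have total mass
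\[
w'_{n,k}\,\PP\big(V_k=n,\ (\mG_k,\mQ_k^\dagger)\text{ has }A\big),\qquad w'_{n,k}=\frac{n!\,\rho^{-n}}{|\mathscr C_n|}\cdot\frac{q_k\tau^k}{12k}\le C(n/k)^{7/2}\le C.
\]
By disjointness, the pairs in which some inserted network has more than $n^{0.7}$ vertices have total mass at most $C\,\PP(\max_{i\le2n}|\mD_i|>n^{0.7})$. This tends to $0$. For large $n$ these pairs include all those in which $G$ has more than one large core. So our measure on pairs is within $o(1)$, in total variation, of the law of $\mC_n$ together with its unique large core. In particular its total mass tends to $1$, and dividing $w'_{n,k}$ by this mass gives $w_{n,k}$.
\end{proof}

\subsection{Proof of Theorem~\ref{te:main}}

By Proposition~\ref{pro:core}, it suffices to prove the convergence for $\mG=\mG_K$ under $\PP^{(n)}$. Write $\mQ=\mQ_K$. By~\eqref{eq:law}, given $K=k$ the triangulation $\mQ$ is uniform and independent of the links, and the links are exchangeable. Since $K>\epsilon n/2$, the convergence~\eqref{eq:aba} gives
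\begin{equation}\label{eq:coreconv}
(\mQ,aK^{-1/4}d,\mu_\mQ)\convd(\bM,d_\bM,\mu_\bM).
\end{equation}

By disjointness and~\eqref{eq:law}, if events $A_k$ are all contained in an event $A$, then $\PP^{(n)}(A_K)\le C\,\PP(A)$. The strong law of large numbers for $(V_k)$ and Lemma~\ref{le:links}(b) therefore yield
\begin{equation}\label{eq:small}
K/n\to\kappa:=(2+3\EE|\mD|)^{-1}\quad\text{in probability},
\end{equation}
and show that with high probability all links of $\mG$ have at most $n^{0.7}$ vertices and diameter at most $n^{0.24}$.

We first compare distances. The vertices of the core are the faces of $\mQ$, and their distance in $\mG$ is exactly $d^\dagger$ for the weights of the links. Under $\PP$ these weights are i.i.d., and Section~\ref{sec:tri} applies by Lemma~\ref{le:links}(a). Let $c$ be their time constant. For $\eta>0$, Corollary~\ref{co:quenched} and~\eqref{eq:law} give some $\delta>0$ with
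\[
\PP^{(n)}(\Err>2\eta K^{1/4})\le\PP^{(n)}(\mQ\notin\mathscr G_K)+C\sum_{k>\epsilon n/2}\exp(-k^\delta)\to0.
\]
Define a correspondence $R$ as follows. For each edge $e$ of $\mQ$, both ends of $e$ correspond to both ends of the dual edge and to all vertices of the link $\mD_e$ inserted there. With high probability, all $(x,v),(x',v')\in R$ satisfy
\[
|d_\mG(x,x')-c\,d(v,v')|\le\Err+2n^{0.24}+2.
\]
Put $\gamma=a/(c\kappa^{1/4})$. By~\eqref{eq:coreconv} and~\eqref{eq:small}, the distortion of $R$ between $(\mG,\gamma n^{-1/4}d_\mG)$ and $(\mQ,aK^{-1/4}d)$ tends to $0$ in probability.

It remains to compare the measures. Any $m$ edges of a simple planar graph cover at least $m/3$ vertices. So by Hall's theorem we may orient the edges of $\mQ$, as a function of $\mQ$ alone, with all out-degrees at most $3$. There are $3K$ edges and $K+2$ vertices, so every vertex set $A$ contains the tails of between $3|A|-6$ and $3|A|$ edges.

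Pick a uniform vertex $x$ of $\mG$. If $x$ lies in a link $\mD_e$, select $e$. If $x$ is a face of $\mQ$, select one of its three edges uniformly. Each edge $e$ is selected with probability $m_e=(|\mD_e|+2/3)/n$. Let $\mu'$ be the law of the tail of the selected edge. This construction couples $\mu_\mG$ and $\mu'$ on $R$. Hence the GHP distance between $(\mG,\gamma n^{-1/4}d_\mG,\mu_\mG)$ and $(\mQ,aK^{-1/4}d,\mu')$ tends to $0$ in probability.

Condition on $K$, on $\mQ$ and on the multiset of the values $m_e$. By exchangeability, for a vertex set $A$ determined by $\mQ$, the mass $\mu'(A)$ is the sum of a sample drawn without replacement from this multiset. Its mean is $\mu_\mQ(A)+O(1/K)$. Its variance is at most $\sum_em_e^2\le\max_em_e$, which tends to $0$ in probability.

Fix $\eta\in(0,1)$ and take $\delta$ from Lemma~\ref{le:brown}. By (ii), with probability at least $1-\eta$ a maximal family of disjoint balls of radius $\eta K^{1/4}$ has at most $2/\delta$ members. Assigning each vertex to a nearest centre partitions $\mQ$ into at most $2/\delta$ sets $A$ of diameter at most $4\eta K^{1/4}$. For the metric $aK^{-1/4}d$, the Prokhorov distance between $\mu'$ and $\mu_\mQ$ is then at most
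\[
4a\eta+\sum_A|\mu'(A)-\mu_\mQ(A)|.
\]
The sum tends to $0$ in probability by Chebyshev's inequality. As $\eta$ is arbitrary, we may replace $\mu_\mQ$ by $\mu'$ in~\eqref{eq:coreconv}. Therefore
\[
(\mG,\gamma n^{-1/4}d_\mG,\mu_\mG)\convd(\bM,d_\bM,\mu_\bM),
\]
and Theorem~\ref{te:main} follows.\qed

\end{document}
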